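\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\begin{document}
\title[A short proof of a Roth-type theorem]{A short proof of the Roth-type theorem of Cook, Magyar and Pramanik}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $p\in(1,\infty)\setminus\{2\}$. Cook, Magyar and Pramanik showed that, for $d$ large in terms of $p$, the common differences of the three-term progressions in a dense subset of $\R^d$ attain every sufficiently large $l^p$-norm. We give a short proof that uses neither singular integrals nor the Gowers $U^3$-norm. A single application of the Cauchy--Schwarz inequality turns progressions into parallelograms, and the function counting parallelograms is symmetric and positive definite in each variable. Beyond this we need only Roth's theorem in the integers, van der Corput's lemma and basic facts about the Fourier transform. The proof works for all $d\geq5$, whatever the value of $p$.
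\end{abstract}
\maketitle

\section{Introduction}

Density theorems in Euclidean Ramsey theory assert that a set occupying a positive proportion of space must contain a given pattern. The proportion is usually measured by the upper Banach density
\[
\bar\de(A):=\limsup_{N\to\infty}\,\sup_{x\in\R^d}\frac{|A\cap(x+[0,N]^d)|}{N^d}.
\]
The model case is that of two points. If $d\geq2$ and $\bar\de(A)>0$, then every large number is a distance between points of $A$, by work of Furstenberg, Katznelson and Weiss \cite{FKW}, Falconer and Marstrand \cite{FM}, and Bourgain \cite{Bo}.

\medskip
Bourgain also noticed that the analogous statement for progressions $\{x,x+y,x+2y\}$ fails. If $A$ consists of the points $x$ for which $\|x\|_2^2$ is within $1/10$ of an integer, then the parallelogram law keeps $2\|y\|_2^2$ within $2/5$ of an integer. Cook, Magyar and Pramanik \cite{CMP} discovered that the statement becomes true in high dimensions when $y$ is measured in the norm $\|y\|_p=(\sum_n|y_n|^p)^{1/p}$, with $1<p<\infty$ and $p\neq2$.

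\medskip
Their proof has two substantial analytic parts. One approximates a measure on the $l^p$-sphere in the $U^3$-norm. The other is a square function estimate, which they derive from the time-frequency analysis of Muscalu, Tao and Thiele \cite{MTT}. The theorem also follows from its extensions to corners, by Durcik, Kova\v{c} and Rimani\'c \cite{DKR}, and to extended boxes, by Durcik and Kova\v{c} \cite{DK1}. These keep the outline of \cite{CMP} and rely on bounds for entangled singular integral forms. In \cite{DKR} the required bound is proved from scratch, by decomposing the symbol and symmetrizing repeatedly. A streamlined version of the scheme is used in \cite{DK2} to find an interval of gaps for progressions of any length in subsets of the unit cube. See \cite{KS} for a recent account of the problem.

\medskip
In this note both analytic parts are replaced by short computations with the same formula, \eqref{spectral} below.

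\section{Main results}

Call $\la$ a \emph{gap} of $A$ if $\{x,x+y,x+2y\}\subseteq A$ for some $x,y$ with $\|y\|_p=\la$.

\begin{theorem}\label{main}
Suppose that $1<p<\infty$, $p\neq2$ and $d\geq5$. If $A\subseteq\R^d$ is measurable and $\bar\de(A)>0$, then every sufficiently large real number is a gap of $A$.
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[(a)]
\item This is the main theorem of \cite{CMP} with $d_p=5$. The proof there requires $d>8\max(p+1,2p-1)$, and its authors ask whether the threshold has to depend on $p$. Theorem \ref{main} shows that it does not. We make no claim for $d=2,3,4$.

\item Besides basic Fourier analysis, we quote two classical results. \emph{Roth's theorem} \cite{Ro} says that for each $\alpha>0$ there is a positive integer $M$ such that every subset of $\{1,\dots,M\}$ with at least $\alpha M$ elements contains a non-constant three-term progression. \emph{Van der Corput's lemma} \cite[Ch.~VIII, \S1.2]{St} says that if $\psi$ is real and smooth on a bounded interval $I$, and $|\psi''|\geq\tau>0$ there, then $|\int_Ie^{i\psi}|\leq C\tau^{-1/2}$ with an absolute constant $C$.

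\item Several ideas are borrowed. The division into three estimates comes from \cite{Bo} and \cite{CMP}. The latter paper also passes from progressions to parallelograms, and exploits the product structure of $e^{it\|y\|_p^p}$. Section \ref{sec-main} is Varnavides' averaging argument \cite{Va}, used in this setting in \cite{DKR,DK2}. Lemma \ref{decay} follows a known method for trilinear oscillatory integrals \cite{CLTT,Li}, and the exponent $1/4$ appears in \cite{GX}. The monotonicity in Section \ref{sec-mono} is a form of the telescoping and positivity principle of Kova\v{c} \cite{Ko} and Durcik \cite{Du}, whose use in \cite[\S2]{DKR} is the closest precedent for our argument.

\item The simplification has three sources. Formula \eqref{spectral} does the work of the $U^3$-norm. Continuity of the distribution of gaps removes the need for a measure on the sphere. Finally, an antisymmetric correction and a suitable weight reduce the square function estimate to one pointwise inequality, \eqref{pointwise}.
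\end{enumerate}

\subsection{Overview of proof}
From now on $p$ and $d$ are as in Theorem \ref{main}. All constants may depend on them, and those implicit in $\ls$ depend on nothing else. We write $|\xi|$ for the Euclidean length and $\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}\,dx$. As in \cite{CMP}, we prove a stronger statement about bounded sets.

\begin{theorem}\label{finitary}
For each $\de\in(0,1]$ there is an integer $J$ with the following property. Let $A\subseteq[0,N]^d$ be measurable with $|A|\geq\de N^d$, and let $\la_1,\dots,\la_J\in(0,N]$ satisfy $\la_{j+1}\geq2\la_j$. Then some $\la_j$ is a gap of $A$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take the $J$ that corresponds to $\de=\bar\de(A)/2$. If there are arbitrarily large numbers that are not gaps of $A$, choose $J$ of them with $\la_{j+1}\geq2\la_j>0$. There is a cube of side $N\geq\la_J$ in which $A$ has density at least $\de$. After a translation, the part of $A$ in this cube violates Theorem \ref{finitary}.
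\end{proof}

\subsubsection{Counting progressions}
In all the propositions and lemmas below, $A$ is a compact subset of $[0,1]^d$ and $f=\1_A$. For $k\in L^1(\R^d)$ and $\la>0$ put
\[
F(y):=\int f(x-y)f(x)f(x+y)\,dx,\qquad
\MM_\la(k):=\int F(\la y)\,k(y)\,dy.
\]
Since $0\leq F\leq1$, we have $|\MM_\la(k)|\leq\|k\|_1$. The first estimate says that $F(\la y)$ has a large average over the unit cube.

\begin{prop}\label{prop-main}
For each $\de\in(0,1]$ there is $c(\de)>0$ such that $\MM_\la(\1_{[0,1]^d})\geq c(\de)$ whenever $|A|\geq\de$ and $0<\la\leq1$.
\end{prop}

The second says that a missing gap forces a small average over a thin shell that can be chosen in advance. Only here do we use $p\ne2$ and $d\geq5$.

\begin{prop}\label{prop-shell}
For each $\eta>0$ there is a set $S\subseteq[0,1]^d$ of positive measure, independent of $A$ and $\la$, such that $\MM_\la(\1_S)\leq\eta|S|$ whenever $\la>0$ is not a gap of $A$.
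\end{prop}

The third says that two fixed averages can differ noticeably at only a bounded number of scales.

\begin{prop}\label{prop-square}
Let $k\in C_c^\infty(\R^d)$ have integral zero. There is a constant $C_k$, depending only on $k$, such that
\[
\sum_{j=1}^J|\MM_{\la_j}(k)|^2\leq C_k
\]
for every $J$ and all positive $\la_1,\dots,\la_J$ with $\la_{j+1}\geq2\la_j$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{finitary}]
Dilate so that $N=1$, and replace $A$ by a compact subset of measure at least $\de/2$. Let $c=c(\de/2)$, and take $S$ from Proposition \ref{prop-shell} with $\eta=c/3$. The function
\[
k_0:=\1_{[0,1]^d}-|S|^{-1}\1_S
\]
has compact support and integral zero. Mollifying it gives $k\in C_c^\infty(\R^d)$ with $\int k=0$ and $\|k-k_0\|_1\leq c/3$. Note that $k$ depends only on $p$, $d$ and $\de$.

Suppose that no $\la_j$ is a gap of $A$. Propositions \ref{prop-main} and \ref{prop-shell} give $\MM_{\la_j}(k_0)\geq2c/3$, so $|\MM_{\la_j}(k)|\geq c/3$ for every $j$. Proposition \ref{prop-square} then gives $J\leq9C_k/c^2$. Any larger $J$ has the required property.
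\end{proof}

\subsubsection{Counting parallelograms}
Propositions \ref{prop-shell} and \ref{prop-square} will both be deduced from properties of
\[
U(u,v):=\int f(x)f(x+u)f(x+v)f(x+u+v)\,dx.
\]
Clearly $0\leq U\leq1$ and $U(u,v)=U(v,u)$. For $K\in L^1(\R^d\times\R^d)$ set
\begin{align*}
\UU_\la(K)&:=\iint U(\la u,\la v)K(u,v)\,du\,dv,\\
\widetilde K(u,\xi)&:=\int K(u,v)e^{-iv\cdot\xi}\,dv.
\end{align*}

\begin{lemma}\label{par}
For every $k\in L^1(\R^d)$ and $\la>0$,
\begin{equation}\label{CS}
|\MM_\la(k)|^2\leq\UU_\la(K),\quad\text{where}\quad
K(u,v)=2^{-d}\,k\Bigl(\frac{v+u}2\Bigr)\overline{k\Bigl(\frac{v-u}2\Bigr)}.
\end{equation}
Moreover, there are positive measures $\mu_u$ on $\R^d$, of mass at most $1$, such that $U(u,v)=\int e^{-iv\cdot\xi}\,d\mu_u(\xi)$. For every integrable $K$ one has
\begin{equation}\label{spectral}
\UU_\la(K)=\iint\widetilde K(u,\la\xi)\,d\mu_{\la u}(\xi)\,du.
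\end{equation}
\end{lemma}

\begin{proof}
Since $\|f\|_2\leq1$, the Cauchy--Schwarz inequality in $x$ gives
\begin{align*}
|\MM_\la(k)|^2&\leq\int\Bigl|\int f(x-\la y)f(x+\la y)k(y)\,dy\Bigr|^2dx\\
&=\iint U\bigl(\la(y-z),\la(y+z)\bigr)\,k(y)\overline{k(z)}\,dy\,dz.
\end{align*}
The equality holds because the points $x\pm\la y$, $x\pm\la z$ form the parallelogram with vertex $x-\la y$ and sides $\la(y-z)$, $\la(y+z)$. Substituting $u=y-z$ and $v=y+z$ yields \eqref{CS}.

Next let $f_u(x)=f(x)f(x+u)$, so that $U(u,v)=\int f_u(x)f_u(x+v)\,dx$. By Plancherel's theorem the stated formula for $U$ holds with $d\mu_u=(2\pi)^{-d}|\widehat{f_u}(\xi)|^2\,d\xi$. This measure has mass $U(u,0)\leq1$, and \eqref{spectral} follows from Fubini's theorem.
\end{proof}

\section{The main term}\label{sec-main}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Let $M$ be given by Roth's theorem with $\alpha=2^{-d-1}\de$. For all $x,z\in\R^d$,
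\[
\sum_{n=1}^Mf(x+nz)\leq\alpha M+M\sum_{n,r=1}^Mf(x+nz-rz)f(x+nz)f(x+nz+rz).
\]
Indeed, the left side is at most $M$, and if it exceeds $\alpha M$ then some term of the double sum equals $1$.

Let $z\in[0,1/M]^d$ and integrate over $x\in[-1,1]^d$, a cube that contains each set $A-nz$ with $1\leq n\leq M$. This gives
\[
\de M\leq\frac{\de M}2+M^2\sum_{r=1}^MF(rz),\qquad\text{that is,}\qquad\sum_{r=1}^MF(rz)\geq\frac\de{2M}.
\]
As $\la\leq1$, we may put $z=\la y$ and integrate over $y\in[0,1/M]^d$. We find
\[
\frac\de{2M^{d+1}}\leq\sum_{r=1}^Mr^{-d}\int_{[0,r/M]^d}F(\la y)\,dy\leq M\,\MM_\la(\1_{[0,1]^d}),
\]
so one can take $c(\de)=\de/(2M^{d+2})$.
\end{proof}

\section{Thin shell estimates}\label{sec-shell}

Put $a=1/(2d)$, $B=[a,1]^d$ and $Q(y)=\|y\|_p^p$. We will show that the values of $Q$ on $B$, weighted by $F(\la y)$, have a density that is H\"older continuous uniformly in $A$ and $\la$. We begin with its Fourier transform.

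\begin{lemma}\label{decay}
For all $\la>0$ and real $t\neq0$ we have $|\MM_\la(\1_Be^{itQ})|\ls|t|^{-d/4}$.
\end{lemma}

\begin{proof}
For $k=\1_Be^{itQ}$ the kernel $K$ in \eqref{CS} is a product over the coordinates. It vanishes unless $u\in[-1,1]^d$, and
\[
\widetilde K(u,\xi)=2^{-d}\prod_{n=1}^d\int_{I(u_n)}e^{i(t\varphi_{u_n}(s)-s\xi_n)}\,ds.
\]
Here $I(h)$ is the interval, possibly empty, of those $s$ for which both numbers $(s\pm h)/2$ lie in $[a,1]$, and
\[
\varphi_h(s)=\Bigl(\frac{s+h}2\Bigr)^p-\Bigl(\frac{s-h}2\Bigr)^p.
\]
For $s\in I(h)$, the mean value theorem provides $\theta\in[a,1]$ with
\[
\varphi_h''(s)=\tfrac14\,p(p-1)(p-2)\,\theta^{p-3}\,h.
\]
Since $p\neq1,2$, we get $|\varphi_h''|\gtrsim|h|$ on $I(h)$. The linear term $s\xi_n$ does not affect the second derivative of the phase, so van der Corput's lemma gives $|\widetilde K(u,\xi)|\ls\prod_n|tu_n|^{-1/2}$ uniformly in $\xi$. Each $\mu_u$ has mass at most $1$, so by \eqref{CS} and \eqref{spectral},
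\[
|\MM_\la(k)|^2\ls\int_{[-1,1]^d}\prod_{n=1}^d|tu_n|^{-1/2}\,du\ls|t|^{-d/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-shell}]
Let $\nu$ be the image under $Q$ of the measure $F(\la y)\1_B(y)\,dy$. By Lemma \ref{decay}, the trivial bound and the assumption $d\geq5$,
\[
|\widehat\nu(t)|=|\MM_\la(\1_Be^{-itQ})|\ls\min(1,|t|^{-5/4}).
\]
This is integrable, so $\nu$ has the continuous density $\rho(s)=\frac1{2\pi}\int\widehat\nu(t)e^{its}\,dt$, and
\begin{equation}\label{holder}
|\rho(s)-\rho(1)|\ls\int_\R\min(1,|t||s-1|)\,|t|^{-5/4}\,dt\ls|s-1|^{1/4}.
\end{equation}

For $0<\eps\leq a^p$ let $S=\{y\in B:1\leq Q(y)\leq1+\eps\}$. Then $|S|\geq a^{d-1}\eps/p$. To see this, fix $y_2,\dots,y_d\in[a,2a]$. As $y_1$ runs from $a$ to $1$, the value $Q(y)$ increases from at most $2ad=1$ to at least $1+a^p$, with derivative at most $p$. Hence $y\in S$ for an interval of $y_1$ of length at least $\eps/p$.

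Suppose now that $\la$ is not a gap of $A$. Since $A$ is compact, its gaps form a closed set, so $F(\la y)=0$ whenever $Q(y)$ is close enough to $1$. Thus $\nu$ vanishes near $1$, and $\rho(1)=0$. By \eqref{holder},
\[
\MM_\la(\1_S)=\int_1^{1+\eps}\rho(s)\,ds\ls\eps^{5/4}\ls\eps^{1/4}|S|.
\]
It remains to choose $\eps$ small in terms of $\eta$, $p$ and $d$.
\end{proof}

\section{A monotonicity argument}\label{sec-mono}

We will bound each term in Proposition \ref{prop-square} by the decrement of a bounded monotone function of the scale. The Poisson kernel $P_\tau(x)=c_d\,\tau(\tau^2+|x|^2)^{-(d+1)/2}$ has Fourier transform $e^{-\tau|\xi|}$. Hence
\[
P:=\int_0^\infty e^{-\tau}P_\tau\,d\tau
\]
is a probability density with $\widehat P(\xi)=(1+|\xi|)^{-1}$, and it has a positive lower bound on every bounded set. For $r,s>0$ define
\[
E(r,s):=\iint U(ru,sv)P(u)P(v)\,du\,dv\in[0,1].
\]
By Lemma \ref{par},
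\begin{equation}\label{energy}
E(r,s)=\iint\frac{P(u)}{1+s|\xi|}\,d\mu_{ru}(\xi)\,du,
\end{equation}
so $E$ is non-increasing in $s$. The symmetry of $U$ gives $E(r,s)=E(s,r)$. Therefore \emph{$E$ is non-increasing in each variable}.

\begin{proof}[Proof of Proposition \ref{prop-square}]
Let $K\in C_c^\infty(\R^d\times\R^d)$ be the kernel associated with $k$ in \eqref{CS}, and let $m(u)=\int K(u,v)\,dv$. Then $\int m=|\int k|^2=0$. Fix $\phi\in C_c^\infty(\R^d)$ with $\int\phi=1$ and put
\[
L(u,v):=K(u,v)-m(u)\phi(v)+\phi(u)m(v).
\]
Since $L-K$ is antisymmetric and $U$ is symmetric, $\UU_\la(L)=\UU_\la(K)$. What we have gained is that $\int L(u,v)\,dv=0$ for every $u$.

This cancellation gives $|\widetilde L(u,\xi)|\leq|\xi|\int|v||L(u,v)|\,dv$, and an integration by parts gives $|\widetilde L(u,\xi)|\leq|\xi|^{-1}\int|\nabla_vL(u,v)|\,dv$. Both integrals are bounded, compactly supported functions of $u$, so both are at most a constant multiple of $P(u)$. Also
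\[
\min(|\xi|,|\xi|^{-1})\leq\frac{6|\xi|}{(1+|\xi|)(1+2|\xi|)}=6\Bigl(\frac1{1+|\xi|}-\frac1{1+2|\xi|}\Bigr).
\]
Thus there is a constant $C_k$, depending only on $k$, such that
\begin{equation}\label{pointwise}
|\widetilde L(u,\xi)|\leq C_k\Bigl(\frac{P(u)}{1+|\xi|}-\frac{P(u)}{1+2|\xi|}\Bigr).
\end{equation}
The measures $\mu_u$ are positive, so we may insert \eqref{pointwise} into \eqref{spectral}. Using \eqref{CS}, \eqref{energy} and the monotonicity of $E$, we obtain
\begin{align*}
|\MM_\la(k)|^2\leq\UU_\la(L)&\leq C_k\bigl(E(\la,\la)-E(\la,2\la)\bigr)\\
&\leq C_k\bigl(E(\la,\la)-E(2\la,2\la)\bigr).
\end{align*}
The function $\la\mapsto E(\la,\la)$ is non-increasing with values in $[0,1]$, and the intervals $(\la_j,2\la_j)$ are disjoint. Its decrements over these intervals therefore sum to at most $1$, which proves the proposition.
\end{proof}

\end{document}
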